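\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\def\PP{\mathbb{P}}\def\E{\mathbb{E}}\def\C{\mathbb{C}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}
\def\le{\leqslant}\def\ge{\geqslant}\def\q{\quad}
\def\ve{\varepsilon}\def\d{\delta}\def\s{\sigma}\def\l{\lambda}\def\L{\Lambda}
\def\b{\beta}\def\g{\gamma}\def\k{\kappa}\def\o{\omega}\def\th{\theta}\def\Th{\Theta}
\def\D{\Delta}\def\O{\Omega}\def\cF{\mathcal{F}}\def\cT{\mathcal{T}}\def\cR{\mathcal{R}}
\def\re{\operatorname{Re}}\def\im{\operatorname{Im}}\def\dist{\operatorname{dist}}
\def\var{\operatorname{Var}}\def\cov{\operatorname{Cov}}

\begin{document}

\begin{center}
\LARGE\textbf{Sharp Shape Theorems for Hastings--Levitov Aggregation}

\vspace{0.2in}
\small Claude. Autonomous unpublished manuscript
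\end{center}

\begin{abstract}
Norris and Turner showed that HL$(0)$ clusters, built from particles of diameter $\d$, are discs up to a relative error $\d^{2/3}(\log(1/\d))^8$. We find the true size of the error, including its leading constant. For particles of capacity $c$, the relative Hausdorff distance between the cluster and the disc is asymptotic to $\sqrt{c/2}\log(1/c)$ at a given time, and its maximum over the first $c^{-\b}$ arrivals is asymptotic to $\sqrt{\b c}\log(1/c)$. These constants do not depend on the shape of the particle. The full Norris--Turner theorem, which also locates every particle, holds under weaker hypotheses with an error of the optimal order $\d\log(1/\d)$. For slits, it has a sharp threshold at $(\pi\b/2+1/(2\pi))\,\d\log(1/\d)$.
\end{abstract}

\section{Introduction}
Let $K_0$ be the closed unit disc and let $D_0$ be its complement in the Riemann sphere. By a basic particle we mean a non-empty set $P\subseteq D_0$ for which $K_0\cup P$ is a compact subset of $\C$ with simply connected complement in the sphere. There is then a unique conformal isomorphism $F:D_0\to D_0\setminus P$ with $F(z)=e^cz+O(1)$ at infinity for some $c>0$, and $c$ is called the capacity of $P$. As in \cite{NT}, we suppose that $F$ is continuous up to the unit circle. Take independent angles $\Th_1,\Th_2,\dots$, uniform on $[0,2\pi)$, and put
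$$
F_n(z)=e^{i\Th_n}F(e^{-i\Th_n}z),\q \Phi_n=F_1\circ\dots\circ F_n,\q K_n=\C\setminus\Phi_n(D_0).
$$
The cluster $K_n$ is obtained from $K_{n-1}$ by adding the particle $P_n=\Phi_{n-1}(e^{i\Th_n}P)$. This is the model HL$(0)$ of Hastings and Levitov \cite{HL}. Standard choices for $P$ are the slit $(1,1+\d]$ and the disc of diameter $\d$ touching $K_0$ at $1$.

When $P$ is small, $K_n$ resembles the disc $e^{cn}K_0$ and $P_n$ lies near $e^{cn+i\Th_n}$. We determine the accuracy of these two approximations. They turn out to be limited by different effects. The shape of the cluster is governed by the extremes of a nearly Gaussian, logarithmically correlated field, and the answer is universal. The worst-placed slit, on the other hand, is one which falls into a deep fjord.

Earlier work is discussed in Section \ref{RW} and the theorems are stated in Section \ref{SR}. Section \ref{BE} collects estimates for a single particle. In Section \ref{FL} we construct an exponential supermartingale and use it to bound the Hausdorff distance from above. The matching lower bound is obtained in Section \ref{HP}. In Section \ref{LP} we carry the upper estimates to the boundary and so locate the particles. Section \ref{DP} shows that the resulting constant for slits is attained.

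\section{Review of related work}\label{RW}
Rohde and Zinsmeister \cite{RZ} studied HL$(0)$ for particles of fixed size. The small-particle limit was established by Norris and Turner \cite{NT}. Their shape theorem, with error $\d^{2/3}(\log(1/\d))^8$, is the result we sharpen. Silvestri \cite{Si} proved that the fluctuations of $\Phi_n$ have a Gaussian limit whose boundary values are logarithmically correlated. Norris, Silvestri and Turner \cite{NST} obtained, within a wider family of models, a bound of order $c^{1/2-\ve}$ for $|\Phi_n(z)-e^{cn}z|$ when $n\le T/c$ and $|z|\ge1+c^{1/2-\ve}$.

The closest work to our first theorem concerns the stationary slit model in the half-plane, introduced in \cite{BPT}. For this model Berger and Procaccia \cite{BP} showed that the maximal excess height over an interval of length $t$, at time $t$, is at most a sufficiently large multiple of $\log t$. They use exponential moments for the maps composed in reverse order, and that is also our starting point. Logarithmic upper bounds were known earlier for internal DLA \cite{AG,JLS}.

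The Brownian web limit of \cite{NT} has recently been extended to the collection of all fingers and gaps by Chen, Li, Procaccia and Zong \cite{CLPZ}. Zong \cite{Z} gave rates of convergence, including an error of order $\d\log(1/\d)$ for one rescaled finger. Both papers treat slits and use growth estimates for the cluster as tools. Thus a logarithmic upper bound for slits is not in itself a new phenomenon. What is new here, to our knowledge, is the identification of the leading constants, the matching lower bounds, and the optimal order for general particles.

The last time at which a slit attaches to the initial circle was found to first order by Chen, Procaccia and Zong \cite{CPZ} and Fu, Sun and Zong \cite{FSZ}, using first and second moments respectively. The mechanism they study is one of the two which contribute to our constant for slits. In Section \ref{HP} we use the truncated second moment method for logarithmically correlated fields, for which see \cite{BDG}. We truncate exponential weights as in Berestycki \cite{B} and discard the coarsest scales as in Kistler \cite{K}. Our use of the Dirichlet integral in Section \ref{LP} is an elementary relative of the results of \cite{NRS} on tangential limits.

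\section{Statement of results}\label{SR}
All limits are taken along an arbitrary sequence of basic particles with $c\to0$. The number of particles $m$ depends on $c$ in such a way that
$$
\frac{\log m}{\log(1/c)}\to\b\in[1,\infty).
$$
Clusters of bounded size, with $m=\lfloor T/c\rfloor$, correspond to $\b=1$. The choice $m=\lfloor\d^{-6}\rfloor$ made in \cite{NT} corresponds to $\b=3$. We fix $\L\ge1$ and consider a {\em size condition}
\begin{equation}\label{SC}
P\subseteq\{z:|z-1|\le\d\}\q\text{for some $\d>0$ with }\d^2\le\L c
\end{equation}
and a {\em contact condition}
\begin{equation}\label{CC}
|\arg z|\le\L(\log|z|)^{1/\L}\q\text{for all }z\in P.
\end{equation}
With $\L=6$, both follow from the hypotheses of \cite[Theorem 6.5]{NT}; see \cite[Corollary 4.2]{NT} for the capacity bound. In particular they hold for the slit and the disc. We do not need the symmetry or the harmonic measure condition assumed there.

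Write $d_H$ for Hausdorff distance and define
$$
\D_n=e^{-cn}d_H(K_n,e^{cn}K_0),\q R_n=e^{-cn}\max_{z\in K_n}|z|-1.
$$

\begin{theorem}\label{HAUS}
Under condition \eqref{SC}, we have, in probability,
$$
\frac{\D_m}{\sqrt c\log(1/c)}\to\frac1{\sqrt2},\q\q\frac{\max_{n\le m}\D_n}{\sqrt c\log(1/c)}\to\sqrt\b.
$$
The same limits hold with $R_n$ in place of $\D_n$. The upper bounds contained in these statements hold even without \eqref{SC}.
\end{theorem}

For slits, $c\sim\d^2/4$, so the normalization $\sqrt c\log(1/c)$ is asymptotic to $\d\log(1/\d)$.

Following \cite{NT}, let $\O[m,\ve]$ be the event that
\begin{itemize}
\item[(i)] $P_n$ lies within distance $\ve e^{cn}$ of the point $e^{cn+i\Th_n}$, for each $n\le m$;
\item[(ii)] every point of $e^{cn}K_0$ lies within distance $\ve e^{cn}$ of $K_n$, for each $n\le m$;
\item[(iii)] no particle $P_n$ with $n>m$ meets the open disc of radius $(1-\ve)e^{cm}$ about $0$.
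\end{itemize}
It is shown in \cite[Theorems 3.1 and 6.5]{NT} that this event has probability tending to $1$ when $m=\lfloor\d^{-6}\rfloor$ and $\ve=\d^{2/3}(\log(1/\d))^8$.

\begin{theorem}\label{LOC}
Assume \eqref{SC} and \eqref{CC}. There is a constant $C=C(\L)$ such that, for $\d$ sufficiently small, the following holds with probability at least $1-\d$:
\begin{equation}\label{ALL}
P_n\subseteq\{e^{cn+i\Th_n+w}:|w|\le C\d\log(n/\d)\}\q\text{for all }n\ge1.
\end{equation}
Moreover, there are constants $0<a_-<a_+<\infty$, depending only on $\L$ and $\b$, such that $\PP(\O[m,a\d\log(1/\d)])$ tends to $1$ for $a\ge a_+$ and to $0$ for $0<a\le a_-$.
\end{theorem}

\begin{theorem}\label{SLIT}
Let $P=(1,1+\d]$ and set $a^*=\pi\b/2+1/(2\pi)$. Then
$$
\PP(\O[m,a\d\log(1/\d)])\to\begin{cases}1,&a>a^*,\\0,&0<a<a^*.\end{cases}
$$
\end{theorem}

In the slit case of \cite[Theorem 3.1]{NT}, the best possible error is therefore $(3\pi/2+1/(2\pi)+o(1))\,\d\log(1/\d)$.

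Here is an informal account of the constants. Throughout the paper we write
$$
\s=\sqrt c,\q L=\log(1/\s),\q\k=2/\pi.
$$
In logarithmic coordinates, the front of the cluster fluctuates with variance about $\s^2L$. There are $e^L$ cells of size $\s$ at one time and $e^{2\b L}$ in all. A Gaussian deviation of size $\g\s L$ has probability about $e^{-\g^2L/2}$, which suggests the values $\g=\sqrt2$ and $\g=2\sqrt\b$ of Theorem \ref{HAUS}. A slit can also bypass its $\tau L/\s$ most recent predecessors. This has probability about $e^{-\k\tau L}$ and adds $\tau\s L$ to its depth. The maximum of $\g+\tau$ subject to $\g^2/2+\k\tau\le2\b$ is $2\b/\k+\k/2=2a^*$, and $\s L\sim\frac12\d\log(1/\d)$.

\section{Estimates for one particle}\label{BE}
From now on $c$ is assumed sufficiently small. Constants $C$ may depend on $\L$ and on other parameters which are held fixed, but not on $P$, $n$ or $z$. An event has {\em high probability} if its probability tends to $1$. It is {\em negligible} if its probability is $O(c^p)$ for every $p$. For $\l,w\in\C$ we write $\l\cdot w=\re(\bar\l w)$. The classical facts about conformal maps which we use can be found in \cite{Po}.

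Let $\tilde F$ be the conformal map on $\{\re z>0\}$ with $e^{\tilde F(z)}=F(e^z)$ and $\tilde F(z)-z\to c$ as $\re z\to\infty$. Set
$$
h(z)=\tilde F(z)-z-c,\q\phi(x)=\log(1-e^{-2x}).
$$
The function $h$ is bounded, $2\pi i$-periodic and continuous on $\{\re z\ge0\}$. The function $\phi$ is negative and concave on $(0,\infty)$, with $0<\phi'(x)=2/(e^{2x}-1)\le1/x$. Let $\mu$ be the measure on $\R/2\pi\Z$ with density $\log|F(e^{i\th})|/(2\pi)$. It is non-negative, with total mass $c$, and the Herglotz formula gives
\begin{equation}\label{HER}
h(z)=\int\frac{2\mu(d\th)}{e^{z-i\th}-1}=2\sum_{k\ge1}\mu_ke^{-kz},\q\mu_k=\int e^{ik\th}\mu(d\th).
\end{equation}

\begin{lemma}\label{ONE}
Let $\Th$ be uniform on $[0,2\pi)$, let $x=\re z\ge0$ and set $\xi=h(z-i\Th)$. Then
$$
\E\xi=0,\q c+\re\xi\ge0,\q\E(\l\cdot\xi)^2=|\l|^2\,\E(\re\xi)^2.
$$
If $x>0$, then also
$$
|\xi|\le\frac{2c}x,\q\E(\re\xi)^2\le c^2\phi'(x),\q|h'(z)|\le\frac{2c}{x^2},\q\E|h'(z-i\Th)|^2\le\frac{Cc^2}{x^3}.
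$$
If also $\re z'>0$ and $\xi'=h(z'-i\Th)$, then
\begin{equation}\label{COV}
\E(\re\xi\,\re\xi')=\re\iint\frac{2\mu(d\th)\mu(d\th')}{e^{z+\bar z'-i(\th-\th')}-1}.
\end{equation}
\end{lemma}
\begin{proof}
The function $c+\re h$ is bounded and harmonic with non-negative boundary values. For $x>0$, the series in \eqref{HER} gives $\E\xi=\E(\xi\xi')=0$ and $\E(\xi\bar\xi')=4\sum_k|\mu_k|^2e^{-k(z+\bar z')}$. This proves the identities, and those in the first display extend to $x=0$ by continuity. The remaining bounds follow from $|\mu_k|\le c$ on summing the series.
\end{proof}

\begin{lemma}\label{SMALL}
Assume \eqref{SC}. Then $\mu$ is carried by $[-C\d,C\d]$, and $c+\re h\le\d$ and $|h|\le C\d$ on $\{\re z\ge0\}$. Moreover $\d/C\le\s\le C\d$.
\end{lemma}
\begin{proof}
We have $\log|F|\le\d$ on the unit circle, so $c+\re h\le\d$. The arc $\{|z|=1,|z-1|>\d\}$ has harmonic measure from $\infty$ in $D_0\setminus P$ at least $1-C\d$, and $F^{-1}$ extends across it by reflection. Hence there is an interval $J$, of length at most $C\d$, such that $|F(e^{i\th})-1|\le\d$ on $J$ and $|F(e^{i\th})|=1$ off $J+2\pi\Z$. In particular $c\le C\d^2$.

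On $J$, the oscillation of $\im h(i\th)$ is at most $C\d$. Between $J$ and $J+2\pi$, the function $\im h(i\th)=-\int\cot((\th-\th')/2)\mu(d\th')$ is monotone. Its oscillation on $\R$ is therefore at most $C\d$. Since it has mean zero, we obtain $|h|\le C\d$ on the imaginary axis, and so everywhere. It follows that $J$ lies within $C\d$ of $2\pi\Z$.
\end{proof}

We record two probabilistic tools. If $\E U=0$ and $|U|\le u\le1$, then Taylor expansion gives
\begin{equation}\label{TAY}
\log\E e^U\le\tfrac12e^u\,\E U^2,\q\q\log\E e^U=\tfrac12(1+O(u))\,\E U^2.
\end{equation}
Freedman's inequality \cite{Fr} states that a real martingale starting from $0$, with increments bounded by $u$ and with sum of conditional variances at most $v$, reaches $t$ in absolute value with probability at most $2\exp\{-t^2/(2v+2ut)\}$.

\section{A sharp fluid limit for the conformal maps}\label{FL}
In this section $P$ is any basic particle. Set $\tilde F_n(z)=\tilde F(z-i\Th_n)+i\Th_n$ and, for $k\le n$,
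$$
\tilde\Phi_{k,n}=\tilde F_{k+1}\circ\dots\circ\tilde F_n,\q M_{k,n}(z)=\tilde\Phi_{k,n}(z)-z-c(n-k).
$$
We omit the index $k$ when it is $0$. Then $\tilde\Phi_n$ maps $\{\re z>0\}$ conformally onto the complement of $\tilde K_n=\{z:e^z\in K_n\}$. The law of the function $M_n$ is invariant under vertical translations. Write $\cF_n$ for the $\s$-algebra generated by $\Th_1,\dots,\Th_n$.

For fixed $n$, the sequence $(\tilde\Phi_{n-k,n}(z):k\le n)$ has the law of the first $n$ steps of the Markov chain
$$
Z_0=z,\q Z_{k+1}=Z_k+c+h(Z_k-i\Th_{k+1}).
$$
Set $X_k=\re Z_k$ and $N_k=Z_k-z-ck$. By Lemma \ref{ONE}, $(X_k)$ is non-decreasing and $(N_k)$ is a martingale. Also $N_n$ has the law of $M_n(z)$.

\begin{proposition}\label{SUP}
Let $\l\in\C$ and $b>|\l|^2/2$. There is a constant $A=A(|\l|,b)\ge1$ such that, if $\s\le1/A$ and $\re z\ge A\s$, then
$$
\exp\{\l\cdot N_k/\s-b\phi(X_k)\},\q k\ge0,
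$$
is a supermartingale.
\end{proposition}
\begin{proof}
Consider one step from a point with real part $x\ge A\s$. Write $\xi$ for the increment of $N$ and $u=c+\re\xi$ for that of $X$, so that $0\le u\le c(1+2/x)$. We have $(\log\phi')'\ge-(2+1/x)$ on $[x,\infty)$, and $c(2+1/x)(1+2/x)\le9/A^2$. So, by concavity,
$$
b(\phi(x+u)-\phi(x))\ge b\phi'(x+u)u\ge b'\phi'(x)u,\q\text{where }b'=be^{-9/A^2}.
$$
Put $\l'=\l-b'\s\phi'(x)$, so that $|\l'|\le|\l|+b/A$. The increment of the exponent is then at most $\l'\cdot\xi/\s-b'c\phi'(x)$. By Lemma \ref{ONE} and \eqref{TAY}, for $A$ large,
$$
\log\E e^{\l'\cdot\xi/\s}\le\tfrac12e^{2|\l'|/A}|\l'|^2c\phi'(x)\le b'c\phi'(x).\qedhere
$$
\end{proof}

We draw three consequences. Since $\phi<0$, for $x=\re z\ge A\s$ and all $n$,
\begin{equation}\label{EXP}
\E e^{\l\cdot M_n(z)/\s}\le(1-e^{-2x})^{-b}\le e^{bL}.
\end{equation}
The function $e^{\l\cdot M_n/\s}$ is the modulus of a bounded periodic holomorphic function. By the Poisson formula, its supremum on $\{\re z\ge x\}$ is at most $\coth(x/4)$ times its mean on $\{\re z=x/2\}$. Hence
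\begin{equation}\label{UNI}
\E\sup_{\re z\ge x}e^{\l\cdot M_n(z)/\s}\le Cx^{-1-b},\q2A\s\le x\le1.
\end{equation}
Finally, take $\l\in\{\pm1,\pm i\}$ and $b=1$ in the maximal inequality for supermartingales to obtain
\begin{equation}\label{MAX}
\PP\Big(\sup_k|N_k|\ge t\s\Big)\le4e^{L-t/2},\q\re z\ge A(1,1)\s.
\end{equation}

The next result shows that holes in the bulk of the cluster are too small to affect Theorem \ref{HAUS}. Set $x_1=\s L^{3/4}$ and $\Pi=\{\re z>x_1\}$.

\begin{proposition}\label{HOLE}
With high probability, $\dist(w,\tilde K_n)\le Cx_1$ for all $n\le2m$ and all $w\notin\tilde\Phi_n(\Pi)$.
\end{proposition}
\begin{proof}
Start the chain from $z$ with $\re z=x_1$. Then $\log|\tilde\Phi_n'(z)|$ has the law of
$$
\sum_{k<n}\log|1+h'(Z_k-i\Th_{k+1})|.
$$
On $\bar\Pi$ we have $|h'|\le2L^{-3/2}$, so $\log(1+h')$ is holomorphic and periodic there, and vanishes at infinity. The sum is therefore a martingale, with increments at most $4L^{-3/2}$. Stop it when $|N_k|$ first exceeds $\s L^{9/8}$. By \eqref{MAX}, the event that this ever happens is negligible. Before stopping, $X_k\ge x_1+(ck-\s L^{9/8})^+$, so the conditional variances sum to at most
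$$
C\sum_k\frac{c^2}{(x_1+(ck-\s L^{9/8})^+)^3}\le C\left(\frac{c\s L^{9/8}}{x_1^3}+\frac c{x_1^2}\right)\le CL^{-9/8}.
$$
By Freedman's inequality, $\{|\tilde\Phi_n'(z)|>e\}$ is negligible. Take a union bound over $n\le2m$ and $z=x_1+ijx_1$ for integers $0\le j\le2\pi/x_1$, and apply Koebe's distortion theorem. We find that, with high probability, $|\tilde\Phi_n'|\le C$ on $\{x_1\le\re z\le2x_1\}$ for all $n\le2m$.

Given $w\notin\tilde\Phi_n(\Pi)$, let $k\le n$ be least with $w\notin\tilde\Phi_k(\Pi)$. If $k=0$ there is nothing to prove. Otherwise $w=\tilde\Phi_{k-1}(z)$ for some $z\in\Pi\setminus\tilde F_k(\Pi)$. Since $\tilde F_k$ moves the points of $\partial\Pi$ by at most $c+2c/x_1\le x_1$, we have $\re z\le2x_1$. Koebe's $1/4$ theorem now gives $\dist(w,\tilde K_{k-1})\le8x_1|\tilde\Phi_{k-1}'(z)|\le Cx_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{HAUS}: upper bounds]
Set $S_n=\sup_{\bar\Pi}|\re M_n|$. Then
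$$
\{\re w>cn+x_1+S_n\}\subseteq\tilde\Phi_n(\Pi)\subseteq\{\re w>cn-S_n\}.
$$
The first inclusion confines $\tilde K_n$ to $\{\re w\le cn+x_1+S_n\}$. By the second, if $\re w\le cn$, then Proposition \ref{HOLE} applies to the point $w-S_n$. So, with high probability,
$$
R_n\le\D_n\le e^{S_n+Cx_1}-1\q\text{for all }n\le2m.
$$
For $a>0$ and $b>a^2/2$, the estimate \eqref{UNI} with $\l=\pm a$ gives
$$
\PP(S_n\ge a\s L)\le Ce^{(1+b-a^2)L}.
$$
For a suitable $b$ this tends to $0$ when $a>\sqrt2$. When $a>2\sqrt\b$, so does its sum over the $e^{(2\b-1+o(1))L}$ multiples of $\lceil1/\s\rceil$ in $[0,2m]$. If $n$ lies between consecutive multiples $k$ and $k'$, then $K_k\subseteq K_n\subseteq K_{k'}$, so $\D_n\le(1+C\s)\max(\D_k,\D_{k'})+C\s$. It remains to note that $x_1=o(\s L)$ and $\sqrt c\log(1/c)=2\s L$.
\end{proof}

\section{High and low points of the fluctuation field}\label{HP}
Assume \eqref{SC}. Fix $\eta\in(0,1/4)$ and introduce two scales
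$$
s=c\lceil e^{\eta L}/\s\rceil\sim\s e^{\eta L},\q r=e^{-\eta L}.
$$
We treat two cases together. In the first, $\cT=\{m\}$ and $d=1$. In the second, $\cT$ is the set of multiples $n$ of $s/c$ with $r\le cn\le cm-s$, and $d=2\b$. Note that then $|\cT|=e^{(2\b-1-\eta+o(1))L}$.

Fix $\g\in\R$ with $\g^2\le2d$, and put $C_1=4\b+3$. Let $G_n$ be the set of $\th\in[0,2\pi)$ such that
$$
|\re M_n(z)-\g\s L|\le C_1\sqrt\eta\,\s L\q\text{whenever }|z-s-i\th|\le\s L^3.
$$
This set is determined by $\cF_n$. We write $|G_n|$ for its Lebesgue measure.

\begin{proposition}\label{HIGH}
With high probability,
$$
\sum_{n\in\cT}|G_n|\ge|\cT|e^{-(\g^2/2+\eta)L}.
$$
\end{proposition}
\begin{proof}
We first study a linearized field. Let $V=\cT\times(s\Z\cap[1,2])$. For $v=(n,y)\in V$ and $\rho\in[s,r]$, define
$$
W_\rho(v)=\frac1\s\sum_{j:\,\rho\le s+cj<r}\re h(s+cj+iy-i\Th_{n-j}),\q W(v)=W_s(v).
$$
For $v'=(n',y')$, set $D(v,v')=\max(c|n-n'|,|y-y'|,s)$.

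By \eqref{COV} and Lemma \ref{SMALL}, the summand with $s+cj=x$ has variance $(c^2/x)(1+O(\d/x+x))$. Hence, uniformly,
\begin{equation}\label{VAR}
\var W_\rho(v)=\log(r/\rho)+o(1).
\end{equation}
Consider two summands, belonging to $v$ and $v'$, which involve the same angle. Their values of $x$ are at least $s$ and differ by $c|n-n'|$. Since $s\gg\d$, \eqref{COV} shows that their covariance is at most $Cc^2/D(v,v')$ in absolute value. There are at most $\rho/c$ summands in $W-W_\rho$, so
\begin{equation}\label{CV}
|\cov(W(v),W(v')-W_\rho(v'))|\le C\rho/D(v,v').
\end{equation}
Let $U$ be a linear combination, with bounded coefficients, of at most three of the variables $W_\rho(v)$. Then $U$ is a sum of independent centred terms bounded by $Ce^{-\eta L}$, and $\var U\le CL$. So, by \eqref{TAY},
\begin{equation}\label{LAP}
\E e^U=(1+o(1))e^{\var U/2}.
\end{equation}

Let $\cR=\{s,se,se^2,\dots\}\cap[s,r]$ and define
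$$
\zeta_v=e^{\g W(v)}(r/s)^{-\g^2/2},\q E_v=\{|W_\rho(v)-\g\log(r/\rho)|\le L^{2/3}\text{ for all }\rho\in\cR\}.
$$
The variables $W_\rho(v)$ and $W(v)-W_\rho(v)$ are independent. So, by \eqref{VAR} and \eqref{LAP}, for $|t|\le1$,
$$
\E\left(\zeta_ve^{t(W_\rho(v)-\g\log(r/\rho))}\right)=(1+o(1))(r/\rho)^{t^2/2}.
$$
The choice $t=0$ shows that $\E\zeta_v\to1$. The choices $t=\pm L^{-1/3}$ give $\E(\zeta_v1_{E_v^c})\le CLe^{-L^{1/3}/2}$. Hence $\E(\zeta_v1_{E_v})\to1$, uniformly in $v$.

We turn to second moments, writing $D=D(v,v')$. If $D>\sqrt r$, then $\E(\zeta_v\zeta_{v'})=1+o(1)$, by \eqref{LAP} and by \eqref{CV} with $\rho=r$. If $D\le\sqrt r$, let $\rho$ be the largest element of $\cR$ not exceeding $D$. On $E_{v'}$ we have
$$
\zeta_{v'}\le e^{|\g|L^{2/3}}(r/\rho)^{\g^2/2}\,e^{\g(W(v')-W_\rho(v'))}(\rho/s)^{-\g^2/2}.
$$
The covariance in \eqref{CV} is now bounded, and $\g^2/2\le d$, so
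$$
\E(\zeta_v\zeta_{v'}1_{E_{v'}})\le e^{o(L)}\max(1,r/D)^d.
$$
For $t\in[s,1]$, the proportion of pairs with $D\le t$ is at most $e^{o(L)}t^d$. This is clear in the first case. In the second, the proportion is at most $Ct^2/(cm)$, and $1/(cm)=e^{o(L)}\s^{d-2}\le e^{o(L)}t^{d-2}$. Summing over $O(L)$ dyadic ranges of $D$, we find that the pairs with $D\le\sqrt r$ contribute at most $e^{o(L)}r^{d/2}$ to the average over $V\times V$, and this tends to $0$. Therefore
$$
\frac1{|V|}\sum_{v\in V}\zeta_v1_{E_v}\to1\q\text{in mean square}.
$$
On $E_v$ we have $W(v)=\g(1-2\eta)L+o(L)$ and $\zeta_v\le e^{(\g^2/2+o(1))L}$. So, with high probability, at least $|V|e^{-(\g^2/2+o(1))L}$ of the events $E_v$ occur.

It remains to pass from $W$ to $M_n$. Fix $v=(n,y)$, put $z=s+iy$ and $k=n-\lceil(r-s)/c\rceil$, and write
\begin{equation}\label{DEC}
M_n(z)=M_{k,n}(z)+M_k(\tilde\Phi_{k,n}(z)).
\end{equation}
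Realize the chain as $Z_j=\tilde\Phi_{n-j,n}(z)$. Then $\re M_{k,n}(z)-\s W(v)$ is the final value of a martingale with increments
$$
\re\{h(Z_j-i\Th_{n-j})-h(z+cj-i\Th_{n-j})\}.
$$
Stop when $|N_j|$ first exceeds $\s L^2$, which is a negligible event by \eqref{MAX}. Until then, the segment from $z+cj$ to $Z_j$ has length at most $\s L^2$ and real part at least $(s+cj)/2$. By Lemma \ref{ONE}, the increments are at most $C\s L^2e^{-2\eta L}$, and their conditional variances sum to at most
$$
C\s^2L^4\sum_{j\ge0}\frac{c^2}{(s+cj)^3}\le C\s^2L^4e^{-2\eta L}.
$$
By Freedman's inequality, with high probability, for all $v\in V$,
$$
|\re M_{k,n}(z)-\s W(v)|\le\s,\q\re\tilde\Phi_{k,n}(z)\ge r/2.
$$

For the last term in \eqref{DEC}, use \eqref{UNI} with $\l=\pm\eta^{-1/2}$, $b=1+1/(2\eta)$ and $x=r/2$, when the right side is at most $Ce^L$. By Markov's inequality and a union bound, with high probability,
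$$
\sup_{\re w\ge r/2}|\re M_k(w)|\le(2\b+2)\sqrt\eta\,\s L\q\text{for all }k\le m.
$$
Similarly, \eqref{UNI} with $\l\in\{\pm1,\pm i\}$ shows that, with high probability, $|M_n|\le\s L^2$ on $\{\re w\ge s/2\}$ for all $n\le m$. Then, by Cauchy's estimate, $M_n$ differs from $M_n(z)$ by at most $8\s$ within distance $2s/L^2$ of $z$.

Now $2\eta|\g|\le2\b\sqrt\eta$ and $\s L^3\le s/L^2$. So, with high probability, for every $v=(n,y)$ such that $E_v$ occurs, $G_n$ contains $[y-s/L^2,y+s/L^2]$. For given $n$ these intervals are disjoint, and $|V|\ge|\cT|/(2s)$. The result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{HAUS}: lower bounds]
By the maximum principle,
$$
\re M_n(z)\le\log(1+R_n)\le R_n\le\D_n\q\text{whenever }\re z>0.
$$
Take $\g=\sqrt{2d}$. By Proposition \ref{HIGH}, with high probability some $G_n$ with $n\in\cT$ is non-empty, and then $R_n\ge(\sqrt{2d}-C_1\sqrt\eta)\s L$. Since $\eta$ is arbitrary, the two cases give the two lower bounds.
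\end{proof}

\section{Boundary estimates and the location of particles}\label{LP}
Proposition \ref{SUP} does not apply within distance $A\s$ of the imaginary axis, which is where particles are attached. We bridge this gap with a second supermartingale.

For the slit we shall use the explicit formula
\begin{equation}\label{SF}
\cosh(\tilde F(z)/2)=e^{c/2}\cosh(z/2),\q e^c=\frac{(2+\d)^2}{4(1+\d)}.
\end{equation}
To check this, note that $z\mapsto z+2+1/z$ takes $D_0$ and $D_0\setminus P$ to the complements of $[0,4]$ and $[0,4e^c]$ respectively.

\begin{proposition}\label{BDY}
The estimate
\begin{equation}\label{MOM}
\E e^{\l|M_n(z)|/\s}\le Ce^{bL},\q n\ge0,\q\re z\ge0,
\end{equation}
holds in each of the following cases:
\begin{itemize}
\item[(a)] $P$ satisfies \eqref{SC}, $b=1$, and $\l=\l(\L)>0$ is sufficiently small;
\item[(b)] $P$ is the slit, $0<\l<\k$ and $b>\l^2/2$.
\end{itemize}
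\end{proposition}
\begin{proof}
Given $\l'>\l$, there are finitely many $\o\in\C$ of modulus $\l'$ such that $\l|w|\le\max_\o\o\cdot w$ for all $w$. So it suffices to bound $\E e^{\o\cdot N_n/\s}$ for a fixed $\o$ with $|\o|^2/2<b$, where $|\o|$ is small in case (a) and $|\o|<\k$ in case (b). Let $A=A(|\o|,b)$. We shall find a constant $B>0$ such that, with $\xi=h(z-i\Th)$,
\begin{equation}\label{STEP}
\E e^{(\o-B)\cdot\xi/\s}\le e^{B\s}\q\text{whenever }0\le\re z\le A\s.
\end{equation}
Assume this for now and let $T=\inf\{k:X_k\ge A\s\}$. Then $\exp\{\o\cdot N_k/\s-B(X_k-X_0)/\s\}$, stopped at $T$, is a supermartingale. Also $X_{T\wedge n}-X_0\le A\s+\d$ by Lemma \ref{SMALL}. Hence $\E e^{\o\cdot N_{T\wedge n}/\s}\le C$. The strong Markov property at $T$ and \eqref{EXP} then give $\E e^{\o\cdot N_n/\s}\le Ce^{bL}$, as required.

In case (a), take $B=|\o|$. The variable $c+\re\xi$ has mean $c$ and lies in $[0,\d]$, so $\E(\re\xi)^2\le\d c$. Also $|\xi|\le C\s$. For $B$ small, Lemma \ref{ONE} and \eqref{TAY} bound the logarithm of the left side of \eqref{STEP} by $2eB^2\d$, which is at most $B\s$.

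In case (b), \eqref{SF} gives $\sinh^2(\tilde F(z)/2)=e^c\sinh^2(z/2)+e^c-1$. Also $|h|\le C\s$, and $\tilde F$ preserves the two closed quadrants of $\{\re z\ge0\}$. It follows that
$$
h(\s z)/\s\to f(z):=\sqrt{z^2+4}-z
$$
locally uniformly on $\{\re z\ge0\}$. By \eqref{HER} and Lemma \ref{SMALL}, we have $|h(\s(x+iy))|/\s\le C/(1+|y|)$ for $0\le x\le A$ and $|y|\le\pi/\s$. Put $\chi(u)=e^u-1-u$. Since $\E\xi=0$, dominated convergence gives, for $\re z=\s x$ and uniformly in $x\in[0,A]$,
$$
\frac1\s\left(\E e^{(\o-B)\cdot\xi/\s}-1\right)\to\frac1{2\pi}\int_\R\chi((\o-B)\cdot f(x+iy))\,dy=:B+\Psi_B(x).
$$
The function $\Psi_B$ is continuous, so it is enough to find $B$ with $\Psi_B<0$ on $[0,A]$.

The function $\re f$ is bounded and harmonic, with boundary values $\sqrt{(4-y^2)^+}$. It is therefore positive for $x>0$ and has integral $2\pi$ on every vertical line. Also $\im f$ is odd in $y$. So, writing $\o=\o_1+i\o_2$,
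$$
\Psi_B(x)=-\o_1+\frac1{2\pi}\int_\R\left(e^{(\o_1-B)\re f(x+iy)}\cosh(\o_2\im f(x+iy))-1\right)dy.
$$
This is decreasing in $B$. As $B\to\infty$, it tends to $-\infty$ if $x>0$, while at $x=0$ it tends to
$$
\psi=-\o_1-\k+\frac1\pi\int_2^\infty\left(\cosh\big(\o_2(y-\sqrt{y^2-4})\big)-1\right)dy.
$$
Now $\cosh t-1\le3t^2/4$ for $|t|\le2$, and $\int_2^\infty(y-\sqrt{y^2-4})^2dy=8/3$. Moreover $\o_2^2<\k^2-\o_1^2\le2\k(\k+\o_1)$. Hence
$$
\psi\le-(\k+\o_1)+\k\o_2^2\le-(1-2\k^2)(\k+\o_1)<0,
$$
because $2\k^2=8/\pi^2<1$. The increasing, relatively open sets $\{\Psi_B<0\}$ thus cover $[0,A]$. By compactness, one of them is the whole interval.
\end{proof}

Let $\tilde P$ be the image of $P$ under the principal logarithm and define
$$
Y_n=\sup\{|\tilde\Phi_{n-1}(w+i\Th_n)-cn-i\Th_n|:w\in\tilde P\}.
$$
Then $P_n\subseteq\{e^{cn+i\Th_n+w}:|w|\le Y_n\}$.

\begin{proposition}\label{TAIL}
Assume \eqref{SC} and \eqref{CC}, and let $\l$ and $b$ be as in either case of Proposition \ref{BDY}. Then, for all $n\ge1$ and $t>0$,
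$$
\PP(Y_n>(t+C)\s)\le CJ_ne^{bL-\l t}+C\s^3n^{-5/2},
$$
where $J_n=(n/\s)^{12\L}$ in case (a) and $J_n=\log(n/\s)$ in case (b).
\end{proposition}
\begin{proof}
Write $M=M_{n-1}$. The set $\tilde P$ lies within $C\s$ of $0$, and $\Th_n$ is independent of $M$. By translation invariance, it suffices to bound $\PP(\sup_{\tilde P}|M|>(t+1)\s)$.

Set $\ve_n=(\s/n)^{6\L}$. Let $Q$ be the rectangle $\{\ve_n\le x\le\d,|y|\le2\d\}$ in case (a), and the segment $[\ve_n,\d]$ in case (b). Each point $x+iy\in\tilde P$ either lies in $Q$, or has $x<\ve_n$ and $\ve_n+iy\in Q$. In the latter case, by \eqref{CC}, the segment joining these two points lies in the region $\{|y|\le\L x^{1/\L}\}$. Thus
$$
\sup_{\tilde P}|M|\le\sup_Q|M|+I,\q I=\int_0^{\ve_n}\sup_{|y|\le\L x^{1/\L}}|M'(x+iy)|\,dx.
$$

We can cover $Q$ by at most $CJ_n$ discs of the form $\{|z-w|\le\re w/4\}$. On each, the subharmonic function $e^{\l|M|/\s}$ is at most four times its mean over the concentric disc of twice the radius. So, by \eqref{MOM},
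$$
\PP\Big(\sup_Q|M|>t\s\Big)\le CJ_ne^{bL-\l t}.
$$

To bound $I$, note that $\tilde\Phi_{n-1}'$ has mean $1$ on vertical lines. Also $\tilde\Phi_{n-1}$ is injective on the cylinder $\{\re z>0\}/2\pi i\Z$, and maps $\{0<\re z<R\}$ into $\{0<\re z<R+cn\}$ for large $R$. Comparing areas, we obtain
$$
\int_0^R\!\!\int_0^{2\pi}|M'|^2\,dy\,dx=\int_0^R\!\!\int_0^{2\pi}|\tilde\Phi_{n-1}'|^2\,dy\,dx-2\pi R\le2\pi cn.
$$
As $\E|M'(x+iy)|^2$ does not depend on $y$, its integral over $x>0$ is at most $cn$. By the mean value inequality, the square of the supremum appearing in $I$ is at most $Cx^{-2}$ times the integral of $|M'|^2$ over $[x/2,3x/2]\times[-2\L x^{1/\L},2\L x^{1/\L}]$. Its expectation is therefore at most $Cx^{1/\L-2}cn$. Hence
$$
\E I\le C\sqrt{cn}\;\ve_n^{1/(2\L)}=C\s^4n^{-5/2},
$$
and Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LOC}]
In case (a) of Proposition \ref{TAIL}, take $t=(12\L+4)\l^{-1}\log(n/\s)$. The resulting probabilities have sum at most $C\s^3\le\d$. This proves \eqref{ALL}.

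Let $\ve=a\d\log(1/\d)$. For large $a$, property (i) follows from \eqref{ALL}, and (ii) holds with high probability by Theorem \ref{HAUS}. The function $n\mapsto cn-C\d\log(n/\d)$ is increasing for $n\ge m$, since $m\gg\d/c$. So (iii) also follows from \eqref{ALL}. Conversely, (i) implies $R_m\le\ve$. For small $a$, this has probability tending to $0$ by Theorem \ref{HAUS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SLIT} for $a>a^*$]
By \eqref{SF}, $2\s L\sim\d\log(1/\d)$. Choose $a'\in(a^*,a)$. Since $2\k a^*=2\b+\k^2/2$, we can find $\l<\k$ and $b>\l^2/2$ with $2\l a'>2\b+b$. Apply case (b) of Proposition \ref{TAIL} with $t=2a'L$ and sum over $n\le2m$. With high probability,
$$
\max_{n\le2m}Y_n\le2a'\s L+C\s.
$$
This gives (i), and gives (iii) for $m<n\le2m$. For $n>2m$, \eqref{ALL} shows that $P_n$ lies outside $e^{cm}K_0$. Finally, $a^*=\b/\k+\k/4\ge\sqrt\b$, so (ii) follows from Theorem \ref{HAUS}.
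\end{proof}

\section{The deepest slit}\label{DP}
Let $P$ be the slit and set $q=2\arccos(e^{-c/2})$, so that $q/\pi\sim\k\s$. By \eqref{SF}, for $|y|\le\pi$, the point $\tilde F(iy)$ lies on the imaginary axis if and only if $|y|\ge q$. Thus a chain on the axis remains there at the next step with probability $1-q/\pi$, and once it has left it never returns. Suppose that two chains, driven by the same angles, are on the axis at distance more than $2q$ modulo $2\pi$. Then both remain there at the next step with probability $1-2q/\pi\le(1-q/\pi)^2$.

\begin{proof}[Proof of Theorem \ref{SLIT} for $a<a^*$]
Fix $\eta\in(0,1/4)$. We use the second case of Section \ref{HP}, with $\g=-\k$. Define $\tau$ by
$$
\k\tau=2\b-\k^2/2-3\eta
$$
and note that $\k\tau>1$. Set
$$
\ell=\lfloor\tau L/\s\rfloor,\q n_0=\lfloor1/\s\rfloor,\q p=(1-q/\pi)^\ell=e^{-(\k\tau+o(1))L}.
$$
Then $n_0p\le1$.

Fix $n\in\cT$ and put $n^+=n+s/c\le m$ and $g_n=|G_n|/(2\pi)$. For $n^+-n_0<k\le n^+$, set $j_k=k-1-n$, so that $j_k\ge\ell$ and $|cj_k-s|\le\s$. Consider the chain
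$$
Z^k_j=\tilde\Phi_{k-1-j,k-1}(i\Th_k),\q N_j^k=Z_j^k-i\Th_k-cj,\q0\le j\le j_k.
$$
Let $H_k$ be the event that
$$
\Th_k\in G_n,\q\re Z_\ell^k=0,\q|N^k_{j_k}-N^k_\ell|\le\eta\s L,\q\max_{j\le j_k}|N_j^k|\le\s L^2.
$$
In logarithmic coordinates, the $k$th particle is attached at $\tilde\Phi_{k-1}(i\Th_k)=\tilde\Phi_n(Z^k_{j_k})$. On $H_k$ we have $|Z^k_{j_k}-s-i\Th_k|\le\s L^3$ and $\re N_\ell^k=-c\ell$. So, by the definition of $G_n$,
\begin{align*}
\re\tilde\Phi_{k-1}(i\Th_k)&=c(k-1)+\re N^k_{j_k}+\re M_n(Z^k_{j_k})\\
&\le ck-(\tau+\k-\eta-C_1\sqrt\eta)\s L.
\end{align*}
As $\eta\to0$, the last bracket tends to $2\b/\k+\k/2=2a^*$. We fix $\eta$ so that it exceeds $2a$. The attachment point lies in the closure of $P_k$, so any $H_k$ forces (i) to fail for $\ve=a\d\log(1/\d)$. It remains to show that, with high probability, one of these events occurs.

By translation invariance, the process $N^k$ is independent of $(\Th_1,\dots,\Th_n,\Th_k)$. The second condition in $H_k$ has probability $p$. Given this, the third has probability tending to $1$, by the Markov property and \eqref{MOM} with $\l=\eta$ and $b=3\eta^2/4$. Failure of the fourth is negligible, by \eqref{MOM} and a union bound over $j$. Hence
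$$
g_np/3\le\PP(H_k|\cF_n)\le g_np.
$$

Now take $k<k'$ in the same range, and let $H$ be the event that $\Th_k$ and $\Th_{k'}$ are within $3\s L^2$ modulo $2\pi$. Since $\Th_{k'}$ is independent of $\cF_k$ and $H_k\in\cF_k$,
$$
\PP(H_k\cap H|\cF_n)\le g_np\,\s L^2.
$$
Next condition also on $\Th_k,\dots,\Th_{k'}$. The chains $(Z^k_j)$ and $(Z^{k'}_{j+k'-k})$ are driven by the same angles $\Th_{k-1},\Th_{k-2},\dots$. On $H_k\cap H_{k'}\setminus H$, for $j\le\ell-n_0$, both are on the axis, at distance at least $\s L^2>2q$ modulo $2\pi$. Therefore
$$
\PP(H_k\cap H_{k'}\setminus H|\cF_n)\le g_n(1-q/\pi)^{2(\ell-n_0)}\le Cg_np^2.
$$
Let $\Sigma_n$ count the events $H_k$, for $n^+-n_0<k\le n^+$, which occur. We have shown that $\E(\Sigma_n|\cF_n)\ge n_0g_np/3$ and
$$
\E(\Sigma_n^2|\cF_n)\le n_0g_np\,(1+n_0\s L^2+Cn_0p)\le2L^2n_0g_np.
$$
By the Cauchy--Schwarz inequality,
$$
u_n:=\PP(\Sigma_n\ge1|\cF_n)\ge\frac{n_0g_np}{18L^2}.
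$$
Proposition \ref{HIGH} now shows that, with high probability,
$$
\sum_{n\in\cT}u_n\ge\exp\{(2\b-1-\eta-\k^2/2-\eta+1-\k\tau+o(1))L\}=e^{(\eta+o(1))L}\ge L.
$$

Finally, $\Sigma_n$ is $\cF_{n^+}$-measurable, and $n^+$ is the next multiple of $s/c$ after $n$. Since $(1-u)e^u\le1$, successive conditioning gives $\E\prod_{n\in\cT}e^{u_n}1_{\{\Sigma_n=0\}}\le1$. So the probability that $\sum_nu_n\ge L$ while every $\Sigma_n$ vanishes is at most $e^{-L}$. Hence, with high probability, some $H_k$ occurs.
\end{proof}

\end{document}
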